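\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{bibli}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DL}{\mathcal{DL}}
\newcommand{\Cl}{\mathcal{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Coalescence time of loop clusters]{Coalescence time of loop clusters
on the complete graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Le Jan and Lemaire on the coalescence
of Markovian loop clusters on the complete graph: in the critical window there
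is one large cluster and a Poisson number of isolated vertices, so that the
coalescence time has Gumbel fluctuations. The proof compares the expected
number of unions of clusters with the expected number of sets of isolated
vertices, and concludes by dominated convergence. Combined with a description
of the loops by random words, it also extends the theorem to every killing
intensity much larger than the logarithm of the number of vertices.
\end{abstract}
\maketitle

\section*{Introduction}
A loop soup is a Poisson point process of loops. It was defined for planar
Brownian motion by Lawler and Werner \cite{LW}, and its theory on graphs is
developed in \cite{LJ11}. Intersecting loops form clusters, which merge as the
intensity grows. For the complete graph on $n$ vertices with killing intensity
$n\epsilon$, Le Jan and Lemaire \cite[Theorem 5.6]{LL} described the last
stage of this coalescence. Their result is the analogue of the connectivity
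theorem of Erd\H{o}s and R\'enyi \cite{ER}. By a similar study, Lemaire
\cite[Theorem 2.1]{Lem17} extended it to coalescents driven by random samples
with a more general size distribution. The recent papers \cite{LJ25} and
\cite{MS} deal with another regime, in which the intensity of the soup stays
fixed.

The purpose of this note is to give a short, self-contained proof of the
theorem of Le Jan and Lemaire. The difficulty is to exclude clusters of size
between $2$ and $n/2$. Call a set of vertices \emph{separated} if it is a
union of clusters. A union bound over separated sets does not suffice, because
the expected number of those of a fixed size has a positive limit. In
\cite{LL} this is overcome by treating small and large sets differently, and
by a large deviation estimate showing that a small set rarely carries enough
loops to be connected. We observe instead that \emph{sets of isolated vertices
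account for the whole of this positive limit}. Once they are subtracted, each
term of the union bound tends to $0$, and one crude inequality, valid for all
sizes, justifies summing the limits.

Section 1 defines the model. The other two sections are organized as follows.
\begin{itemize}
\item Section 2 contains the theorem and its complete proof. The only result
quoted there is the method of factorial moments.
\item Section 3 is a complement, in which $\epsilon$ depends on $n$. We show
that the theorem holds whenever $n\epsilon/\log n\to+\infty$, and that the
limit law changes when $n\epsilon$ is of order $\log n$.
\end{itemize}
Statements of \cite{LL} are numbered as in its arXiv version.

\section{Setting}
\subsection{Loops and clusters}
Let $n\geq2$. We give the complete graph on $X=\{1,\ldots,n\}$ unit
conductances and the killing intensity $\kappa_n=n\epsilon$, where
$\epsilon>0$. Set
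\[
N=n(1+\epsilon)\qquad\text{and}\qquad b=\epsilon(1+\epsilon).
\]
The killed walk has transition probabilities $P_{y,z}=1/(N-1)$ for $y\neq z$
and $P_{y,y}=0$. A based loop $(y_1,\ldots,y_j)\in X^j$, $j\geq2$, has weight
$\frac1jP_{y_1,y_2}\cdots P_{y_j,y_1}$. Identifying based loops that are
cyclic shifts of each other turns these weights into the loop measure $\mu$.

Loops arrive according to a Poisson point process with intensity
$d\alpha\otimes\mu$, and $\DL_\alpha$ is the collection of those which have
arrived by time $\alpha\geq 0$. Let $\Cl_\alpha$ be the finest partition of
$X$ such that each loop of $\DL_\alpha$ stays in one block. Its blocks are the
\emph{loop clusters}, and the \emph{coalescence time} is
$\tau_n=\inf\{\alpha:\Cl_\alpha=\{X\}\}$.

Given a partition of $X$, a vertex is \emph{isolated} if it forms a block by
itself. A subset of $X$ is \emph{separated} if it is a union of blocks, and
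\emph{scattered} if all its vertices are isolated. A scattered set is
separated. Throughout the paper, $F$ denotes a subset of $X$, and we write
\[
r=|F|,\qquad x=r/n.
\]

\subsection{Mass of the loops in a subset}
The restriction $P_F$ of $P$ to a nonempty set $F$ has trace zero. Its
eigenvalues are $\frac{r-1}{N-1}$ and, with multiplicity $r-1$,
$\frac{-1}{N-1}$. The loops contained in $F$ therefore have $\mu$-mass
\begin{equation}\label{mass}
\begin{aligned}
m(r)=\sum_{j\geq1}\frac{\Tr(P_F^j)}{j}
&=-\log\Big(1-\frac{r-1}{N-1}\Big)-(r-1)\log\Big(1+\frac1{N-1}\Big)\\
&=-\log\Big(1-\frac rN\Big)+r\log\Big(1-\frac1N\Big).
\end{aligned}
\end{equation}

\section{Limit law of the coalescence time}
\begin{theorem}[Le Jan and Lemaire \cite{LL}]\label{main}
Fix $\epsilon>0$ and $a\in\RR$, and let
$\alpha_n=\epsilon(1+\epsilon)n(\log n+a+o(1))$. For each integer $k\geq0$,
\[
\Pd\big(\Cl_{\alpha_n}\text{ is made of one block of size }n-k
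\text{ and }k\text{ isolated vertices}\big)
\]
tends to $g_k(a):=\exp(-e^{-a})\,e^{-ak}/k!$ as $n\to+\infty$. Consequently,
\[
\Pd\Big(\frac{\tau_n}{n\epsilon(1+\epsilon)}-\log n\leq a\Big)
\longrightarrow\exp(-e^{-a}).
\]
\end{theorem}

\begin{remark}\
\begin{itemize}
\item[(i)] Formula \eqref{mass}, formula \eqref{sep} below and the use of
factorial moments to count isolated vertices come from \cite{LL}. The rest of
the proof given there is not needed: the splitting of the sizes at
$n^{1-\delta}$, the analysis of an entropy function through its second
derivative (Lemmas 5.8 and A.2), and the exponential inequality derived from
the generating function of the occupation numbers (Lemma 5.9).
\item[(ii)] Counting separated sets is a classical way to prove that a random
graph is connected \emph{above} the critical window; see for instance
\cite{Fil}, and \cite{BL} for hypergraphs. Subtracting the scattered sets is
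what makes this count work \emph{inside} the window.
\end{itemize}
\end{remark}

We shall use the method of factorial moments in the following form.
\begin{bibli}[see {\cite[Section 6.1]{JLR}}]
Let $V_n$ be random variables with values in $\{0,1,2,\ldots\}$ and let
$\rho>0$. If $\Ed\binom{V_n}{r}\to\rho^r/r!$ for every $r\geq1$, then
$\Pd(V_n=k)\to e^{-\rho}\rho^k/k!$ for every $k\geq0$.
\end{bibli}

The comparison of separated and scattered sets requires no independence, so we
state it for arbitrary random partitions.

\begin{lem}\label{compare}
Let $K\geq0$ be a constant and let $L=\log n+a_n$, where $a_n\to a\in\RR$. For
each large $n$, consider a random partition of $X$. Assume that
\begin{itemize}
\item[(a)] $\Pd(F\text{ is separated})\leq\exp\big(-\frac{rL}{1+Kx}\big)$
whenever $1\leq r\leq n/2$;
\item[(b)] for each fixed $r\geq 1$,
$\Pd(F\text{ is scattered})\geq\exp(-rL+o(1))$, uniformly over the sets $F$ of
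size $r$.
\end{itemize}
Then, for each $k\geq0$, the probability that the partition is made of one
block of size $n-k$ and $k$ isolated vertices tends to $g_k(a)$.
\end{lem}

\begin{proof}
Let $V_n$ be the number of isolated vertices. For $1\leq r\leq n/2$, put
$\theta=1/(1+Kx)$ and
\[
u_{n,r}=\Ed\binom{V_n}{r},\qquad v_{n,r}=\binom nr e^{-r\theta L}.
\]
The expected number of scattered sets of size $r$ is $u_{n,r}$. By (a), the
expected number of separated sets of size $r$ is at most $v_{n,r}$. In
particular $u_{n,r}\leq v_{n,r}$. For fixed $r$, we have $\theta L=L+o(1)$ and
$\binom nre^{-rL}\to e^{-ar}/r!$. Together with (b), this gives
\begin{equation}\label{limit}
\lim_{n\to+\infty}u_{n,r}=\lim_{n\to+\infty}v_{n,r}=\frac{e^{-ar}}{r!}.
\end{equation}
Hence $\Pd(V_n=k)\to g_k(a)$, by the method of factorial moments.

Let $B_n$ be the event that some block has size between $2$ and $n/2$. Such a
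block is separated and not scattered, so
\begin{equation}\label{union}
\Pd(B_n)\leq\sum_{2\leq r\leq n/2}(v_{n,r}-u_{n,r}).
\end{equation}
To dominate this sum, we use $\binom nr\leq(e/x)^r$ and
$L=\log\frac1x+\log r+a_n$:
\[
\frac{\log v_{n,r}}{r}
\leq1+(1-\theta)\log\frac1x-\theta a_n-\theta\log r
\leq1+K+|a_n|-\frac{\log r}{1+K},
\]
because $1-\theta\leq Kx$, $x\log\frac1x\leq1$ and
$\frac1{1+K}\leq\theta\leq1$. Thus there is a constant $C$, independent of $n$
and $r$, such that
\begin{equation}\label{dom}
v_{n,r}\leq\big(Cr^{-1/(1+K)}\big)^r .
\end{equation}
This bound is summable in $r$. By \eqref{limit} and dominated convergence, the
right-hand side of \eqref{union} tends to $0$.

At most one block has more than $n/2$ elements. So, for $n\geq k+2$, the event
in the statement coincides with $\{V_n=k\}$ outside $B_n$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
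Write $\alpha_n=bnL$, so that $L=\log n+a+o(1)$. A set $F$ is separated in
$\Cl_{\alpha_n}$ exactly when no loop of $\DL_{\alpha_n}$ meets both $F$ and
its complement. By \eqref{mass}, the loops meeting both have mass
\[
m(n)-m(r)-m(n-r)=\log\frac{(N-r)(N-n+r)}{N(N-n)}
=\log\Big(1+\frac{x(1-x)}{b}\Big).
\]
Therefore
\begin{equation}\label{sep}
\Pd(F\text{ is separated})=\Big(1+\frac{x(1-x)}{b}\Big)^{-bnL}.
\end{equation}
For $0<x\leq1/2$, the inequalities $\log(1+t)\geq\frac t{1+t}$ and
$\frac1{1-x}\leq1+2x$ give
\[
b\log\Big(1+\frac{x(1-x)}b\Big)\geq\frac{x}{\frac1{1-x}+\frac xb}
\geq\frac{x}{1+(2+\frac1b)x},
\]
so (a) holds with $K=2+1/b$.

The set $F$ is scattered exactly when it is separated and contains no loop of
$\DL_{\alpha_n}$. These two events involve disjoint sets of loops, hence
\begin{equation}\label{scat}
\Pd(F\text{ is scattered})=e^{-\alpha_nm(r)}\,\Pd(F\text{ is separated}).
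\end{equation}
For fixed $r$, formula \eqref{mass} gives $m(r)=O(n^{-2})$, so
$\alpha_nm(r)\to0$, while \eqref{sep} equals $\exp(-rL+O(L/n))$. This proves
(b), and Lemma \ref{compare} yields the first assertion. The second is the
case $k=0$ with $\alpha_n=bn(\log n+a)$, since
$\{\tau_n\leq\alpha\}=\{\Cl_\alpha=\{X\}\}$.
\end{proof}

\begin{remark}
The proof also gives a rate. For $r\leq n/2$, formula \eqref{mass} implies
$m(r)\leq(r/N)^2$, so $1-e^{-\alpha_nm(r)}\leq r^2L/n$. By \eqref{scat} and
\eqref{dom},
\[
\Pd(B_n)\leq\frac Ln\sum_{2\leq r\leq n/2}r^2v_{n,r}
=O\Big(\frac{\log n}{n}\Big).
\]
\end{remark}

\section{Variable killing intensity}
It is noted in \cite[Remark 5.7(iii)]{LL} that $\epsilon$ may be replaced by a
sequence $\epsilon_n$ such that $\liminf\epsilon_n\log n>0$, that is, with
$\kappa_n$ at least of order $n/\log n$. Lemma \ref{compare} gives a larger
range, which was obtained in \cite[Remark 5.5(ii)]{LL} only for the number of
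isolated vertices and the cover time.

\begin{theorem}\label{variable}
Theorem \ref{main} holds with $\epsilon=\kappa_n/n$ depending on $n$, provided
that $\kappa_n/\log n\to+\infty$.
\end{theorem}

We first replace the loops by words with independent letters, and then apply
Lemma \ref{compare} conditionally on the lengths of the words.

\subsection{Construction by random words}
Give each word $w\in X^j$, $j\geq2$, the weight $\nu(w)=1/(jN^j)$, and let
$\mathcal W_\alpha$ be a Poisson point process of words with intensity
$\alpha\nu$. Put $q=n/N=1/(1+\epsilon)$. The numbers of words of lengths
$j=2,3,\ldots$ are independent Poisson variables with means $\alpha q^j/j$.
Given the lengths, all the letters are independent and uniform on $X$.

The next lemma is a form of \cite[Proposition 5.2]{LL}; see also
\cite[Proposition 1.1]{Lem13}. We prove it directly, by erasing repetitions.

\begin{lem}\label{words}
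The finest partition of $X$ such that each word of $\mathcal W_\alpha$ has all
its letters in one block is distributed as $\Cl_\alpha$.
\end{lem}

\begin{proof}
Each of the two partitions is generated by a Poisson point process of subsets
of $X$, and subsets of size one merge nothing. It is therefore enough to fix
$S\subset X$ with $|S|\geq2$, and to check that the words with set of letters
$S$ have the same total weight as the loops with set of vertices $S$.

For such a word $w=(w_1,\ldots,w_j)$, let $p(w)\geq2$ be the number of indices
$i$ with $w_i\neq w_{i-1}$, where $w_0=w_j$. Exactly $p(w)$ of the $j$ cyclic
shifts send $w$ to a word whose first and last letters differ. As $\nu$ and
$p$ are invariant under shifts,
\[
\sum_w\nu(w)=\sum_{w:\ w_1\neq w_j}\frac{1}{p(w)N^{j}},
\]
where both sums run over words with set of letters $S$, and $j$ is the length
of $w$. A word in the second sum is obtained in exactly one way from a based
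loop $(y_1,\ldots,y_p)$ of positive weight with set of vertices $S$, by
writing each $y_i$ a number $t_i\geq1$ of times in a row; moreover $p=p(w)$.
Summing over $t_1,\ldots,t_p$ gives
$\frac1p\big(\sum_{t\geq1}N^{-t}\big)^p=\frac1p(N-1)^{-p}$, which is the
weight of this based loop.
\end{proof}

\subsection{Conditioning on the lengths}
\begin{proof}[Proof of Theorem \ref{variable}]
Consider first the partition generated by words of deterministic lengths
$j_1,\ldots,j_s\geq2$ with independent uniform letters. Put $M=\sum_ij_i$,
$L=M/n$ and $A_n=L-\log n$. Since $y^j+z^j\leq(y^2+z^2)^{j/2}$ for $y,z\geq0$
and $j\geq2$, we have for $x\leq1/2$
\begin{align*}
\Pd(F\text{ is separated})&=\prod_{i=1}^s\big(x^{j_i}+(1-x)^{j_i}\big)
\leq\big(1-2x(1-x)\big)^{M/2}\\
&\leq e^{-rL(1-x)}\leq e^{-rL/(1+2x)}.
\end{align*}
Moreover $F$ is scattered if it contains none of the $M$ letters, which has
probability $(1-x)^M$. Hence Lemma \ref{compare} applies, with $K=2$, along
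any subsequence of values of $n$ on which $A_n$ converges. Arguing by
contradiction and extracting such a subsequence, we deduce that for each $R>0$
the probability of the event in the theorem is $g_k(A_n)+o(1)$, uniformly over
the lists of lengths with $|A_n|\leq R$.

Now take the random lengths of $\mathcal W_{\alpha_n}$. We have
\[
\Ed(M)=\alpha_n\sum_{j\geq2}q^j=\frac{\alpha_n}{b},\qquad
\Var(M)=\alpha_n\sum_{j\geq2}jq^j=\frac{\alpha_n}{b}\Big(2+\frac1\epsilon\Big).
\]
Thus $\Ed(A_n)\to a$ and
\begin{equation}\label{var}
\Var(A_n)=(\log n+a+o(1))\Big(\frac2n+\frac1{\kappa_n}\Big).
\end{equation}
This variance tends to $0$, so $A_n\to a$ in probability. Averaging over the
lengths and using Lemma \ref{words} completes the proof.
\end{proof}

\begin{remark}
The Gumbel limit fails if $\kappa_n/\log n\to c\in\,]0,+\infty[$. In that case
$\Var(A_n)\to1/c$ by \eqref{var}. For real $t$, the characteristic function of
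$A_n-\Ed(A_n)$ at $t$ is the exponential of
\[
\alpha_n\sum_{j\geq2}\frac{q^j}{j}\Big(e^{itj/n}-1-\frac{itj}n\Big)
=-\frac{t^2}2\Var(A_n)+O\Big(\frac{\alpha_n}{n^3}\sum_{j\geq2}j^2q^j\Big),
\]
and the error term is $O(\kappa_n^{-2}\log n)=o(1)$. So $A_n$ converges in law
to $a+Z/\sqrt c$, where $Z$ is a standard Gaussian variable. Averaging over
the lengths as above, we obtain the limit $\Ed\,g_k(a+Z/\sqrt c)$ in place of
$g_k(a)$. In particular, $\tau_n/(bn)-\log n$ converges in law to the sum of a
Gumbel variable and an independent centered Gaussian variable of variance
$1/c$.
\end{remark}

\end{document}
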